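\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Green functions with four poles: an infinite staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pluricomplex Green function, Lempert function, analytic disks, o-minimal structures}
\subjclass{32U35, 32F45, 03C64}

\begin{abstract}
Coman found an explicit formula for the pluricomplex Green function of the ball with two poles. We prove that with four or more poles there is no formula, in any bounded domain of $\C^n$, $n\ge2$: no function of the poles definable in an o-minimal structure is even asymptotic to the Green function. The reason is that the order of singularity of four colliding poles is an infinite staircase, which we compute. The number four is minimal. With three poles in a convex domain, analytic disks with six pre-images give the Green function up to a bounded error, and six is optimal. With four poles no bounded number of pre-images is enough, even on arbitrary Riemann surfaces.
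\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\C^n$, $n\ge2$, and $S\subset\Omega$ is finite. The pluricomplex Green function with poles at $S$ is
$$
G_S(z):=\sup\big\{u(z): u\in PSH(\Omega),\ u<0,\ u\le\log|\cdot-a|+O(1)\text{ near each }a\in S\big\}.
$$

Holomorphic curves give upper bounds for it. Let $V$ be a Riemann surface with Green function $g_V<0$, and let $\varphi:V\to\Omega$ be holomorphic, with $\varphi(p_0)=z\notin S$. A \emph{list of pre-images} is a sequence $p_1,\dots,p_r$ in $\varphi^{-1}(S)$ in which each point $p$ occurs at most as many times as the order of vanishing of $\varphi-\varphi(p)$ at $p$. Put
$$
L^m_S(z):=\inf\sum_{i=1}^r g_V(p_0,p_i),
$$
the infimum being over all $V$, all $\varphi$ and all lists with $0\le r\le m$. Let $\ell^m_S(z)$ be the same infimum with $V$ the unit disk $\D$. We call these Lempert functions. One has $G_S\le L^m_S\le\ell^m_S$, and Poletsky's theorem \cite{Pol,LS} says that $\ell^m_S$ decreases to $G_S$ as $m\to\infty$.

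Coman \cite{Co} conjectured that in a convex domain it is enough to use a disk with one pre-image for each pole. For one pole this is Lempert's theorem \cite{Le}. It holds for two poles in the ball \cite{Co} and in the polydisk \cite{KTZ,Ko}, and it leads to explicit formulas \cite{Co,Hu}. It fails for two poles of unequal weights in the bidisk \cite{CW}, for four poles in the bidisk \cite{TT}, and, as Thomas showed \cite{Th}, for three poles in the ball. In his example, one additional pre-image restores the equality up to a bounded error. He asked whether the number of pre-images needed can be bounded in general, and whether four is the bound for three poles in the ball.

These counterexamples leave room for some other finite-dimensional extremal problem, or some closed expression, to compute $G_S$. Our main result rules this out.

Call a real function of several real variables \emph{tame} if it is definable in an o-minimal expansion of the real field \cite{vdD}. In such a structure, every definable subset of $\mathbb R$ is a finite union of points and intervals. For example, a function is tame if it is built in finitely many steps from semialgebraic functions, $\exp$, $\log$ and analytic functions on compact boxes, by composition, limits, and suprema or infima over finitely many real parameters \cite{DMM}. The Green function of the ball with two poles is tame as a function of the poles and the point.

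\begin{theorem}\label{main}
Let $N\ge4$, $z\in\Omega$, and let $\Omega_0\subset\Omega$ be a ball centered at $z$. There is no tame function $\Phi$ of $N$ distinct points $a_1,\dots,a_N\in\Omega_0\setminus\{z\}$ such that
$$
\frac{\Phi(a_1,\dots,a_N)}{G_{\{a_1,\dots,a_N\}}(z)}\longrightarrow1
\quad\text{as}\quad G_{\{a_1,\dots,a_N\}}(z)\longrightarrow-\infty .
$$
In particular, neither the Green function nor any function within a bounded distance of it is a tame function of the poles.
\end{theorem}

The second theorem determines how many pre-images are needed if a bounded error is allowed. Let $\sigma_\Omega(z)$ be the squeezing function, that is, the supremum of the numbers $\rho$ for which there is an injective holomorphic map $\iota:\Omega\to\B^n$ with $\iota(z)=0$ and $\iota(\Omega)\supset\rho\B^n$. It equals $1$ on the ball, and has a positive lower bound on each bounded convex domain \cite{KZ}.

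\begin{theorem}\label{count}\
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, whenever $S$ has three points,
$$
G_S(z)\le\ell^6_S(z)\le G_S(z)+C+6\log\frac1{\sigma_\Omega(z)} .
$$
\item[(b)] For every $\Omega$ and $z$, the difference $L^5_S(z)-G_S(z)$ is unbounded as $S$ ranges over the sets of three points.
\item[(c)] For every $\Omega$, $z$, $m$ and $N\ge4$, the difference $L^m_S(z)-G_S(z)$ is unbounded as $S$ ranges over the sets of $N$ points.
\end{enumerate}
\end{theorem}

So four pre-images are not enough for three poles, and from four poles on there is no bound in terms of the number of poles, whatever the topology of the curves. The proof of (a) also gives an elementary formula, up to a bounded error, for the Green function of the ball with three poles; see \eqref{formula}. Hence Theorem \ref{main} is false for $N=3$.

Theorems \ref{main} and \ref{count}(c) come from one example, in which the poles are the vertices of a thin parallelogram. Assume $0\in\Omega$, and set
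$$
\Sigma:=\{\pm(1,3),\pm(3,1)\},\qquad
S(\eps,\beta):=\{(\eps x,\eps^\beta y,0,\dots,0):(x,y)\in\Sigma\}.
$$
Define a continuous function $\omega$ on $(1,2]$ by
\begin{equation}\label{omega}
\omega(\beta):=\min\Big(\frac{4k}{2k-1},\frac{4k\beta}{2k+1}\Big)
\quad\text{for}\quad 1+\frac1k\le\beta\le1+\frac1{k-1},\quad k\ge2 .
\end{equation}
It is alternately linear and constant, and its corners in $(1,2)$ are exactly the points $1+2/j$, $j=3,4,5,\dots$

\begin{prop}\label{stairs}
For each $k\ge2$ there are $C,\eps_0,\eta>0$ such that, for $\beta$ as in \eqref{omega}, $0<\eps<\eps_0$ and $S=S(\eps,\beta)$,
\begin{gather}
G_S(0)\le\ell^{4k}_S(0)\le\omega(\beta)\log\eps+C,\label{up}\\
G_S(0)\ge\omega(\beta)\log\eps-C,\label{low}\\
L^{4k-1}_S(0)\ge(\omega(\beta)-\eta)\log\eps-C
\quad\text{if }\beta=\frac{2k+1}{2k-1}.\label{gap}
\end{gather}
\end{prop}

Thus for $\beta=\frac{2k+1}{2k-1}$ the number of pre-images needed is exactly $4k$.

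The study of colliding poles through polynomials that vanish to high order on them goes back to \cite{MRST,RT}. The use in Section \ref{three} of the square root of a product of three linear forms comes from those papers. Infinite staircases produced by a sequence of exceptional curves are familiar from the work of McDuff and Schlenk on symplectic embeddings \cite{MS}, and from the study of monomial valuations on the plane \cite{DHKRS}. They were the model for our example, but we use no result from these papers.

\begin{proof}[Proof of Theorems \ref{main} and \ref{count}(c)]
We may assume $z=0$. Fix a set $S'$ of $N-4$ points in $\Omega_0\setminus\{0\}$, and write $S=S(\eps,\beta)$. Since $\Omega$ is bounded, $G_{S'}(0)>-\infty$. Moreover $G_S+G_{S'}\le G_{S\cup S'}\le G_S$. So \eqref{up} and \eqref{low} give, for each $\beta\in(1,2)$,
$$
G_{S\cup S'}(0)=\omega(\beta)\log\eps+O(1).
$$

Suppose that $\Phi$ exists. By a theorem of Speissegger \cite{Sp}, an o-minimal expansion of the real field remains o-minimal when $\exp$ is added to it. Hence
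$$
\omega(\beta)=\lim_{\eps\to0}\frac{\Phi(S(\eps,\beta),S')}{\log\eps}
$$
is definable in an o-minimal structure, and so is the set of points of $(1,2)$ where $\omega$ is not differentiable. This set is infinite and contains no interval, a contradiction.

For Theorem \ref{count}(c), take $k\ge2$ with $4k>m$, and $\beta=\frac{2k+1}{2k-1}$. If $\varphi(p_0)=0$ and $\varphi(p_i)=a\in S'$, then $g_V(p_0,p_i)\ge G_{\{a\}}(0)$. So $L^m_{S\cup S'}(0)\ge L^{4k-1}_S(0)-O(1)$. By \eqref{up} and \eqref{gap},
$$
L^m_{S\cup S'}(0)-G_{S\cup S'}(0)\ge\eta\log\frac1\eps-O(1).\qedhere
$$
\end{proof}

{\bf Open Questions.}

1. Is the Green function of the ball with three poles itself tame? We only prove that it lies within a bounded distance of a tame function.

2. Theorem \ref{main} concerns the dependence on the poles. Is there a single finite set $S$ in the ball for which $z\mapsto G_S(z)$ is not tame?

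\section{Upper estimate for the Green function}

Set
$$
B(x,y):=3-xy,\qquad E(x,y):=10-x^2-y^2 .
$$
The common zero set of $B$ and $E$ is $\Sigma$. Their Jacobian $2(y^2-x^2)$ does not vanish there, so $(B,E)$ are local coordinates at each point of $\Sigma$.

Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and
$$
U_{j+1}(c)=c\,U_j(c)-U_{j-1}(c).
$$
The recurrence leaves $U_j^2-cU_jU_{j-1}+U_{j-1}^2$ unchanged, so this expression equals $1$. For $k\ge1$ and $s\in\C$, put
$$
\gamma_k(s)=(X_k(s),Y_k(s)):=\big(sU_{k-1}(c),\,sU_k(c)\big),
\quad\text{where } c=\frac{10-s^2}3 .
$$
Then $\gamma_k(0)=0$, $\deg X_k=2k-1$ and $\deg Y_k=2k+1$. Along $\gamma_k$ we have $x^2-cxy+y^2=s^2=10-3c$, that is,
\begin{equation}\label{pencil}
E\circ\gamma_k=c\cdot(B\circ\gamma_k).
\end{equation}

The polynomial $B\circ\gamma_k$ has degree $4k$ and takes the value $3$ at $0$. Let $s_1,\dots,s_{4k}$ be its zeros, repeated according to multiplicity. By \eqref{pencil}, $\gamma_k(s_i)\in\Sigma$. Since $(B,E)$ are local coordinates, $\gamma_k-\gamma_k(s_i)$ vanishes at $s_i$ to the same order as $B\circ\gamma_k$.

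\begin{proof}[Proof of Proposition \ref{stairs}, \eqref{up}]
Let
$$
\theta:=\frac{\omega(\beta)}{4k}=\min\Big(\frac1{2k-1},\frac\beta{2k+1}\Big),
\qquad T:=\tau\eps^{-\theta},
$$
where $\tau\in(0,1)$ is a small constant. For small $\eps$ we have $T>1$ and $T>\max|s_i|$. Consider the disk
$$
\varphi(\zeta):=\big(\eps X_k(T\zeta),\,\eps^\beta Y_k(T\zeta),0,\dots,0\big),\qquad\zeta\in\D .
$$
Since $\eps T^{2k-1}\le\tau$ and $\eps^\beta T^{2k+1}\le\tau$, we have $|\varphi|\le C_k\tau$. Fix $\tau$ so that $\varphi(\D)\subset\Omega$. Then $\varphi(0)=0$, and the points $s_i/T$ form a list of $4k$ pre-images. Therefore
$$
\ell^{4k}_S(0)\le\sum_{i=1}^{4k}\log\frac{|s_i|}T\le4k\theta\log\eps+C.\qedhere
$$
\end{proof}

\section{Lower estimate for the Green function}

Given $w_1,w_2>0$, the $(w_1,w_2)$-\emph{weight} of a polynomial in $x,y$ is the largest value of $w_1\mu+w_2\nu$ over the monomials $x^\mu y^\nu$ that occur in it.

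We first find the equation of the curve $\gamma_k$. Define
\begin{equation}\label{rec}
g_0:=x,\qquad g_1:=xE-yB,\qquad g_{k+1}:=E\,g_k-B^2g_{k-1}.
\end{equation}

\begin{lemma}\label{glemma}
Let $k\ge1$. Then $g_k(0)=0$, and $g_k$ vanishes to order at least $k$ at each point of $\Sigma$. The exponents of its monomials lie in the triangle with vertices $(0,0)$, $(2k+1,0)$, $(0,2k-1)$, and both $x^{2k+1}$ and $y^{2k-1}$ occur.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{rec} by induction. So do the facts that $\deg g_k\le2k+1$ and that $g_k(x,0)$ has degree exactly $2k+1$. At a point where $E=cB$, induction also gives
$$
g_k=B^k\big(xU_k(c)-yU_{k-1}(c)\big).
$$
Hence $g_k\circ\gamma_k=0$, by \eqref{pencil}.

Write $d_1=2k-1$ and $d_2=2k+1$; these are coprime. Let
$$
h(x,y):=\prod_{X_k(s)=x}\big(y-Y_k(s)\big),
$$
with the $d_1$ roots $s$ counted with multiplicity. This is a polynomial whose zero set is $\gamma_k(\C)$. As $x\to\infty$, each $|Y_k(s)|$ is comparable to $|x|^{d_2/d_1}$. So the coefficient of $y^{d_1-i}$ in $h$ has degree at most $id_2/d_1$, with equality for $i=d_1$. Thus $h$ equals $y^{d_1}+\lambda x^{d_2}$, with $\lambda\ne0$, plus terms of smaller $(d_1,d_2)$-weight.

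This leading part is irreducible, hence so is $h$, and therefore $h$ divides $g_k$. Since $\deg h=2k+1$, the polynomial $g_k$ is a nonzero constant multiple of $h$.
\end{proof}

The $g_k$ vanish at the origin, so they give no lower bound for $G_S(0)$ by themselves. We combine two consecutive ones.

\begin{lemma}\label{flemma}
For each $k\ge1$ there is a polynomial $f_k$, with $f_k(0)\ne0$, that vanishes to order at least $2k+1$ at each point of $\Sigma$ and has its exponents in the triangle with vertices $(0,0)$, $(4k+4,0)$, $(0,4k)$.
\end{lemma}

\begin{proof}
We use the $(k,k+1)$-weight. By Lemma \ref{glemma}, $g_k$ has weight $k(2k+1)$, attained only by $x^{2k+1}$, because
$$
(k+1)(2k-1)=k(2k+1)-1 .
$$
Likewise $g_{k+1}$ has weight $(k+1)(2k+1)$, attained only by $y^{2k+1}$, because
$$
k(2k+3)=(k+1)(2k+1)-1 .
$$
So $g_kg_{k+1}$ has weight $(2k+1)^2$, attained only by $(xy)^{2k+1}$. The same is true of $B^{2k+1}$. Choose $\lambda_k\neq0$ so that this monomial cancels in
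$$
f_k:=g_kg_{k+1}+\lambda_kB^{2k+1}.
$$
Weights are integers, so $f_k$ has weight at most $(2k+1)^2-1=4k(k+1)$. This is the required condition on the exponents. Both terms vanish to order at least $2k+1$ on $\Sigma$, and $f_k(0)=3^{2k+1}\lambda_k\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stairs}, \eqref{low}]
Let $j\in\{k-1,k\}$ and $D_j:=\max(4j+4,4j\beta)$. By Lemma \ref{flemma}, the $(1,\beta)$-weight of $f_j$ is at most $D_j$. Hence the polynomial
$$
F_j(z):=\eps^{D_j}f_j(z_1/\eps,z_2/\eps^\beta)
$$
satisfies $|F_j|<M$ on $\Omega$, with $M$ independent of $\eps\in(0,1)$ and of $\beta$. It vanishes to order at least $2j+1$ on $S$. So $\frac1{2j+1}\log|F_j/M|$ is a competitor in the definition of $G_S$, and
$$
G_S(0)\ge\frac{D_j}{2j+1}\log\eps-C .
$$
For $\beta$ as in \eqref{omega}, $D_{k-1}=4k$ and $D_k=4k\beta$. The better of the two bounds is \eqref{low}.
\end{proof}

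\section{Lower estimate for the Lempert functions}

A curve that meets the poles only a few times has only a few tangent directions there. We exploit this with polynomials that vanish to a higher order along those directions.

\begin{lemma}\label{gain}
Assume $0\in\Omega$. Let $A\subset\C^2\setminus\{0\}$ be finite, let $w_1,w_2,W$ be positive integers, and put
$$
S_t:=\{(t^{w_1}x,t^{w_2}y,0,\dots,0):(x,y)\in A\}.
$$
Suppose we are given finitely many triples $(P,Q,j)$, where $j\ge1$ is an integer and $P,Q$ are polynomials of $(w_1,w_2)$-weight at most $Wj+1$ that vanish to order at least $j$ on $A$. Denote by $P_a,Q_a$ their Taylor terms of degree $j$ at $a\in A$. Suppose that for every $a\in A$ and $v\in\C^2\setminus\{0\}$, one of the triples satisfies
\begin{equation}\label{det}
P(0)\,Q_a(v)\ne Q(0)\,P_a(v).
\end{equation}
Then there are $\eta,C>0$ such that, for all small $t>0$,
$$
L^{W-1}_{S_t}(0)\ge(W-\eta)\log t-C .
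$$
\end{lemma}

\begin{proof}
Let $\varphi:V\to\Omega$ satisfy $\varphi(p_0)=0$, and let $p_1,\dots,p_r$ be a list of pre-images, with $r\le W-1$. We may assume $r\ge1$. Then the map $\psi:=(\varphi_1/t^{w_1},\varphi_2/t^{w_2})$ is not constant. In a suitable local coordinate $u$ centered at $p_i$,
$$
\psi=a+u^{\mu_i}v+O(u^{\mu_i+1}),\qquad a\in A,\quad|v|=1 .
$$
The point $p_i$ occurs at most $\mu_i$ times in the list.

By compactness of the unit sphere, we can choose a triple $(P,Q,j_i)$ for which
$$
h_i:=Q_a(v)\,P-P_a(v)\,Q
$$
satisfies $|h_i(0)|\ge c_0$, where $c_0>0$ depends only on the given triples and on $A$. The coefficients of $h_i$ are bounded in the same way. The function $h_i\circ\psi$ vanishes to order at least $\mu_lj_i$ at every $p_l$. At $p_i$ it vanishes to order at least $\mu_ij_i+1$, since $(h_i)_a(v)=0$.

Let $f:=h_1\cdots h_r$ and $K:=j_1+\dots+j_r$. If the point $p_l$ occurs $\nu$ times in the list, then $f\circ\psi$ vanishes there to order at least $\mu_lK+\nu\ge\nu(K+1)$. The weight of $f$ is at most $WK+r$, so
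$$
F(z):=t^{WK+r}f(z_1/t^{w_1},z_2/t^{w_2})
$$
satisfies $|F|<M$ on $\Omega$, with $M$ independent of $t$, $V$, $\varphi$ and the list. The function $\frac1{K+1}\log|F\circ\varphi/M|$ is negative and subharmonic on $V$. In view of its poles, it is at most $\sum_ig_V(\cdot,p_i)$. Evaluating at $p_0$, we get
$$
\sum_{i=1}^rg_V(p_0,p_i)\ge\frac{WK+r}{K+1}\log t-C .
$$
Finally, if $J$ is the largest $j$ among the triples, then
$$
\frac{WK+r}{K+1}\le W-\frac1{K+1}\le W-\frac1{JW}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{stairs}, \eqref{gap}]
Write $\eps=t^{2k-1}$. Then $\eps^\beta=t^{2k+1}$ and $\omega(\beta)\log\eps=4k\log t$. We apply Lemma \ref{gain} with $A=\Sigma$, $(w_1,w_2)=(2k-1,2k+1)$, $W=4k$, and the two triples
$$
(B^j,g_j,j),\qquad j=k-1,\ k .
$$
The weight of $B^j$ is $4kj$. By Lemma \ref{glemma}, the weight of $g_{k-1}$ is $(2k-1)^2=4k(k-1)+1$, and that of $g_k$ is $4k^2-1$. So the conditions on the weights hold.

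Fix $a=(x_a,y_a)\in\Sigma$ and $v\ne0$. Let $b$ and $e$ be the differentials of $B$ and $E$ at $a$, applied to $v$; they are not both zero. Let $\Gamma_j$ be the Taylor term of degree $j$ of $g_j$ at $a$, evaluated at $v$. Since $B(0)\neq0$ and $g_j(0)=0$, condition \eqref{det} asks that $\Gamma_{k-1}$ and $\Gamma_k$ are not both zero. By \eqref{rec},
$$
\Gamma_0=x_a\neq0,\qquad\Gamma_1=x_ae-y_ab,\qquad\Gamma_{j+1}=e\,\Gamma_j-b^2\,\Gamma_{j-1}.
$$
If $b=0$, then $\Gamma_j=x_ae^j\ne0$ for all $j$. If $b\ne0$ and $\Gamma_{k-1}=\Gamma_k=0$, then running the recurrence backwards gives $\Gamma_0=0$, which is false. So Lemma \ref{gain} applies and gives \eqref{gap}.
\end{proof}

\section{Three poles}\label{three}

We begin with some algebra. Let $a_k=(x_k,y_k)$, $k=1,2,3$, be points of $\C^2$ with distinct abscissas. In this section $\{i,j,k\}=\{1,2,3\}$. Put $\pi(x):=(x-x_1)(x-x_2)(x-x_3)$. Let $\Lambda(x)=\kappa x^2+\cdots$ be the polynomial of degree at most $2$ with $\Lambda(x_k)=y_k$. Let $l_k$ be the affine function, with coefficient $1$ on $y$, that vanishes at $a_i$ and $a_j$. Then
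\begin{equation}\label{lagrange}
y-\Lambda(x)=l_k-\kappa(x-x_i)(x-x_j).
\end{equation}
The cubic $H:=l_1l_2l_3$ vanishes to order at least $2$ at each $a_k$.

Suppose $\kappa\ne0$, and set $q:=(y-\Lambda(x))/\kappa$. Then $(x,q)$ are global polynomial coordinates on $\C^2$, and
\begin{equation}\label{lk}
l_k=\kappa\Big(q+\frac{\pi(x)}{x-x_k}\Big),\qquad
H=\kappa^3\,\frac{q^3}{\pi(x)}\;\pi\Big(x+\frac{\pi(x)}q\Big).
\end{equation}

\begin{lemma}\label{quartic}
Let $\kappa\neq0$, and let $b\in\C^2$ be a point where $q$, $\pi$ and $H$ do not vanish. There is a polynomial curve $\gamma(\xi)=(x(\xi),y(\xi))$ through $b$, with $\deg x=3$ and $\deg y=4$, such that:
\begin{enumerate}
\item[(i)] $q\circ\gamma$ has degree $6$, and $H\circ\gamma$ is a constant multiple of $(q\circ\gamma)^2$;
\item[(ii)] the six zeros of $q\circ\gamma$, with multiplicity, form a list of pre-images of $\{a_1,a_2,a_3\}$.
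\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_b$ be the abscissa of $b$, and $\xi_0:=x_b+\pi(x_b)/q(b)$. By \eqref{lk}, $\pi(\xi_0)\ne0$. Set
$$
\lambda:=\frac{\xi_0-x_b}{\pi(\xi_0)}\neq0,\qquad
Q_k(\xi):=1-\lambda(\xi-x_i)(\xi-x_j),
$$
and define $\gamma$ in the coordinates $(x,q)$ by
$$
x=\xi-\lambda\pi(\xi),\qquad q=Q_1Q_2Q_3/\lambda .
$$
Then $x-x_k=(\xi-x_k)Q_k$, so $\pi(x)=\lambda\pi(\xi)\,q$. At $\xi=\xi_0$ this gives $x=x_b$ and $q=q(b)$, so $\gamma(\xi_0)=b$. By \eqref{lk},
$$
l_k\circ\gamma=\kappa Q_iQ_j\Big(\frac{Q_k}\lambda+(\xi-x_i)(\xi-x_j)\Big)=\frac\kappa\lambda\,Q_iQ_j .
$$
Hence $\deg y=4$ and $H\circ\gamma=\kappa^3(q\circ\gamma)^2/\lambda$.

At a zero of $Q_k$ we have $x=x_k$ and $q=0$, so $\gamma=a_k$. In particular the three $Q_k$ have pairwise disjoint zero sets. Since $Q_k$ divides both $x-x_k$ and $q$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(a)]
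We first take $\Omega=\B^n$ and $z=0\notin S$. Choose unitary coordinates $(x,y,w)\in\C\times\C\times\C^{n-2}$ in which $S$ lies in a plane $\{w=w_0\}$. Given $v\in\C^2\setminus\{0\}$, the unit vectors $e$ with $|\langle v,e\rangle|<|v|/2$ cover a quarter of the sphere. So we can also arrange that $|x_i-x_j|\ge|a_i-a_j|/2$ for all three pairs. The coefficients of the $l_k$ are then bounded by an absolute constant.

Define
$$
\mathcal N:=\begin{cases}
\max\big(|y-\Lambda(x)|,\,|\pi(x)|,\,|w-w_0|\big)&\text{if }|\kappa|\le1,\\[1mm]
\max\big(|q|,\,|H|^{1/2},\,|w-w_0|\big)&\text{if }|\kappa|>1.
\end{cases}
$$
By \eqref{lagrange}, all the polynomials used here have coefficients bounded by an absolute constant. So $\mathcal N<M$ on $\B^n$ for an absolute constant $M$. The function $\log\mathcal N$ is plurisubharmonic, and $\mathcal N=O(|\cdot-a|)$ near each $a\in S$. Hence
\begin{equation}\label{Nlow}
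G_S(0)\ge\log\big(\mathcal N(0)/M\big).
\end{equation}
Note that $\mathcal N$ vanishes only on $S$. In the second case this is because $H=\kappa^3\pi^2$ on $\{q=0\}$.

The set $\{\mathcal N\le M\}$ lies in $R\B^n$ for an absolute constant $R>1$. This is clear if $|\kappa|\le1$. If $|\kappa|>1$, then by \eqref{lagrange} the function $q+x^2$ is affine with bounded coefficients. So $|q|\le M$ implies $|x|\le C(1+|y|^{1/2})$. For large $|y|$ this gives $|l_k|\ge|y|/2$, and then $|H|\le M^2$ bounds $y$.

Let $b\in\B^n$ be a point where $\pi\ne0$ and, if $|\kappa|>1$, also $qH\neq0$. We claim that there are a polynomial curve $\gamma$ with $\gamma(\xi_0)=b$ and a polynomial $P$ of degree $3$ or $6$, whose zeros form a list of pre-images of $S$, such that
$$
\mathcal N\circ\gamma=\mathcal N(b)\,|P| .
$$
If $|\kappa|\le1$, take $\xi_0=x_b$, $x=\xi$, $P=\pi(\xi)/\pi(x_b)$, and
$$
y=\Lambda(\xi)+(y_b-\Lambda(x_b))P .
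$$
If $|\kappa|>1$, take the curve of Lemma \ref{quartic} and $P=(q\circ\gamma)/q(b)$. In both cases put $w=w_0+(w_b-w_0)P$. This proves the claim.

Let $D$ be the component of $\{\mathcal N(b)|P|<M\}$ that contains $\xi_0$. By the maximum principle it is simply connected. Let $\chi:\D\to D$ be a conformal map with $\chi(0)=\xi_0$. The function $\mathcal N(b)\,(P\circ\chi)/M$ is a proper self-map of $\D$, hence a Blaschke product, and its degree is at most $6$. So $\gamma\circ\chi$ maps $\D$ into $R\B^n$, sends $0$ to $b$, and has a list of at most six pre-images $\zeta_i$ with
$$
\sum_i\log|\zeta_i|=\log\big(\mathcal N(b)/M\big).
$$
Now let $b\to0$. Use Montel's and Hurwitz's theorems, and discard the pre-images that tend to the unit circle. We obtain a disk $\varphi:\D\to R\B^n$ with $\varphi(0)=0$ and a list of at most six pre-images $\zeta_i$ such that $\sum\log|\zeta_i|=\log(\mathcal N(0)/M)$.

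Let $0<\rho\le1$. By the Schwarz lemma, $\zeta\mapsto\varphi(\rho\zeta/R)$ maps $\D$ into $\rho\B^n$. Those points $R\zeta_i/\rho$ that lie in $\D$ form a list of pre-images for this disk. The others have nonnegative logarithm of modulus. So the new list has
\begin{equation}\label{rescale}
\sum\log|R\zeta_i/\rho|\le\log\big(\mathcal N(0)/M\big)+6\log(R/\rho).
\end{equation}
Taking $\rho=1$ and using \eqref{Nlow}, we find that in the ball
\begin{equation}\label{formula}
G_S(0)=\log\mathcal N(0)+O(1),\qquad\ell^6_S(0)=\log\mathcal N(0)+O(1),
\end{equation}
with absolute constants.

For a general $\Omega$, let $\iota:\Omega\to\B^n$ be injective and holomorphic, with $\iota(z)=0$ and $\iota(\Omega)\supset\rho\B^n$. Apply the above to $\iota(S)$, and compose the disk in $\rho\B^n$ with $\iota^{-1}$. By \eqref{Nlow} and \eqref{rescale},
$$
\ell^6_S(z)\le G^{\B^n}_{\iota(S)}(0)+6\log\frac R\rho\le G_S(z)+6\log\frac R\rho .
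$$
It remains to let $\rho$ tend to $\sigma_\Omega(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(b)]
Assume $z=0$. Take $A=\{(1,2),(2,5),(3,10)\}$ and $(w_1,w_2)=(3,4)$, and let $S_t$ be as in Lemma \ref{gain}. Here $x_k=k$, $\kappa=1$, $q=y-x^2-1$, and
$$
q(0)=-1,\qquad\pi(0)=-6,\qquad H(0)=10 .
$$

Lemma \ref{quartic} gives a curve with $\gamma(\xi_0)=0$. For a small constant $\tau$, the disk
$$
\zeta\mapsto\big(t^3x(\xi_0+\tau\zeta/t),\,t^4y(\xi_0+\tau\zeta/t),0,\dots,0\big)
$$
lies in $\Omega$ for all small $t$. It has six pre-images of $S_t$, each of modulus $O(t)$. Hence
\begin{equation}\label{six}
G_{S_t}(0)\le6\log t+C .
\end{equation}

We now apply Lemma \ref{gain} with $W=6$ and the triples $(q,\tilde q,1)$ and $(q^2,H,2)$, where
$$
\tilde q:=xq+\pi=xy-6x^2+10x-6 .
$$
The weights of $q$, $\tilde q$, $q^2$, $H$ are $6$, $7$, $12$, $12$, as required.

Suppose that \eqref{det} fails for the first triple at $a=a_k$ and $v\neq0$. Then $\tilde q_a(v)=6q_a(v)$, which means that the linear term of $\pi$ at $a$ satisfies
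$$
\pi_a(v)=(6-x_k)\,q_a(v).
$$
Since $(q,\pi)$ are local coordinates at $a$, it follows that $q_a(v)\ne0$. By \eqref{lk}, for $i\ne k$ the linear term of $l_i$ at $a$ takes the value $q_a(v)(6-x_i)/(x_k-x_i)$ at $v$. Also $l_k(a)=(x_k-x_i)(x_k-x_j)$. Therefore
$$
\frac{H_a(v)}{q_a(v)^2}=(6-x_i)(6-x_j)\in\{12,15,20\},
\qquad\text{while}\qquad\frac{H(0)}{q(0)^2}=10 .
$$
So \eqref{det} holds for the second triple. Lemma \ref{gain} gives $L^5_{S_t}(0)\ge(6-\eta)\log t-C$. Together with \eqref{six}, this shows that $L^5_{S_t}(0)-G_{S_t}(0)\to+\infty$ as $t\to0$.
\end{proof}

\end{document}
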